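\documentclass[11pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand\sO{{\mathcal O}}
\newcommand\sE{{\mathcal E}}
\newcommand\sI{{\mathcal I}}
\newcommand\sK{{\mathcal K}}
\newcommand\sP{{\mathcal P}}
\newcommand\sQ{{\mathcal Q}}
\newcommand\sV{{\mathcal V}}
\newcommand\fm{{\mathfrak m}}
\newcommand\rz{{\mathbf Z}}
\newcommand\rd{{\mathbf D}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\title[Twisted Hochschild homology and fixed points]
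{Twisted Hochschild homology, fixed points and cohomological support loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give short proofs of Lombardi's theorems on the derived invariance of twisted
Hochschild homology and of cohomological support loci. The first follows by conjugating
Fourier--Mukai kernels. The second follows from a fixed point argument, which replaces
the structure theory of actions of non-affine groups. A local study of the fixed points
shows moreover that the whole first cohomological support locus of the canonical bundle
is a derived invariant. This gives Popa's conjecture for all threefolds, with no use of
classification.
\end{abstract}
\maketitle

\section{Introduction}

An equivalence $\Phi:\rd(X)\to\rd(Y)$ between the bounded derived categories of two smooth
projective varieties need not identify their Picard varieties. By a theorem of Rouquier, it
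does induce an isomorphism of algebraic groups
$$F:\Aut^0(X)\times\Pic^0(X)\longrightarrow\Aut^0(Y)\times\Pic^0(Y)$$
(see \cite{Rou} Th\'eor\`eme 4.18 and \cite{Hu} Proposition 9.45; \emph{cf}. \cite{PS} \S3).
For an automorphism $\varphi$ and a line bundle $N$, let $T_{\varphi,N}$ be the
autoequivalence $\varphi_*(N\otimes -)$. The \emph{Rouquier isomorphism} $F$ is defined by
\begin{equation}\label{defF}
F(\varphi,L)=(\psi,M)\quad\Longleftrightarrow\quad
\Phi\, T_{\varphi,L}\,\Phi^{-1}\cong T_{\psi,M}.
\end{equation}
In \cite{Lo}, Lombardi combined $F$ with Hochschild homology in order to produce derived
invariants of irregular varieties. The purpose of this paper is to simplify the proofs of
his main results.

Let $i:X\to X\times X$ be the diagonal and let $(1,\varphi):X\to X\times X$ be the graph of
$\varphi$. Given $(\varphi,L,m)\in\Aut^0(X)\times\Pic^0(X)\times\rz$, the
\emph{twisted Hochschild homology} $HH_*(X,\varphi,L,m)$ has graded pieces
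$$HH_k(X,\varphi,L,m):=\Ext^k_{X\times X}\big(i_*\sO_X,(1,\varphi)_*(\omega_X^{\otimes m}\otimes L)\big).$$
Composition makes it a module over the ring $HH^*(X):=\Ext^*_{X\times X}(i_*\sO_X,i_*\sO_X)$.
The central theorem of \cite{Lo} extends results of Orlov and C\u{a}ld\u{a}raru
(\cite{Or} Theorem 2.1.8, \cite{Cal} Theorem 8.1).

\begin{theorem}[\cite{Lo} Theorem 1.1]\label{thmHH}
Let $X$ and $Y$ be smooth projective varieties over an algebraically closed field, and let
$\Phi:\rd(X)\to\rd(Y)$ be an equivalence. Suppose that $F(\varphi,L)=(\psi,M)$. Then for every
$m\in\rz$ the functor $\Phi$ induces compatible isomorphisms of graded rings and graded modules
$$HH^*(X)\cong HH^*(Y),\qquad HH_*(X,\varphi,L,m)\cong HH_*(Y,\psi,M,m).$$
\end{theorem}

The original proof, on which \cite{CP} and \cite{CLP} also rely, computes an integral transform
with kernel on $X\times X\times Y\times Y$. It uses base change, the explicit kernel of the
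adjoint of $\Phi$, two identities satisfied by the kernel of $\Phi$, and finally the uniqueness
of Fourier--Mukai kernels. In \S2 we apply uniqueness at the outset, and nothing is left to
compute. The method is the known one for the untwisted case (\emph{cf}. the proof of \cite{Hu}
Proposition 6.1). Our only observation there is that, in view of \eqref{defF}, it covers the
twisted case as it stands.

The larger simplification concerns the main application of Theorem \ref{thmHH}, for which the
ground field is $\mathbf C$. The \emph{cohomological support loci} of a coherent sheaf $N$ on
$X$ are the closed sets
$$V^k_r(N):=\{L\in\Pic^0(X)\;|\;h^k(X,N\otimes L)\geq r\},\qquad V^k(N):=V^k_1(N).$$
For a closed set $V\subset\Pic^0(X)$, we write $V_0$ for the union of those irreducible
components of $V$ which contain the origin.

\begin{conj}[\cite{Po} Conjecture 1.2]\label{conjP}
If $\rd(X)\cong\rd(Y)$, then $V^k(\omega_X)\cong V^k(\omega_Y)$ for every $k\geq0$.
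\end{conj}

Lombardi obtained the following evidence in arbitrary dimension. The case $m=r=s=1$ is
\cite{Lo} Theorem 1.4, and the general case is in \S3 of that paper.

\begin{theorem}[Lombardi]\label{thmV}
Let $X$ and $Y$ be derived equivalent smooth complex projective varieties. For all $m\in\rz$
and $r,s\geq1$, the map $F$ restricts to isomorphisms of algebraic sets
\begin{enumerate}
\item $V^0_r(\omega_X^{\otimes m})\cong V^0_r(\omega_Y^{\otimes m})$;
\item $V^0_r(\omega_X^{\otimes m})\cap V^1_s(\omega_X)\cong
V^0_r(\omega_Y^{\otimes m})\cap V^1_s(\omega_Y)$;
\item $V^1_s(\omega_X)_0\cong V^1_s(\omega_Y)_0$.
\end{enumerate}
\end{theorem}

The difficulty lies in (iii). One has to show that the line bundles $L$ involved are
\emph{Rouquier-stable} in the terminology of \cite{CLP}, i.e. that $F(1,L)$ has the form
$(1,M)$. The proofs in \cite{Lo} Theorem 3.2 and \cite{LP} \S3 use Brion's structure theorem
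for actions of non-affine groups, the Nishi--Matsumura theorem, the proof of the main theorem
of Popa and Schnell \cite{PS}, and a K\"unneth computation on an \'etale cover. We need none of
these. If $F(1,L)=(\psi,M)$ and $\omega_X\otimes L$ has non-zero cohomology, then by Theorem
\ref{thmHH} the graph of $\psi$ meets the diagonal. Since $\psi$ lies in an abelian variety of
automorphisms, a fixed point forces it to have finite order, so it cannot vary with $L$.
The details are in \S3, which also avoids the Hochschild--Kostant--Rosenberg theorem.

Finally, a closer look at the fixed points removes the restriction to components through the
origin. This is done in \S4, which is not needed for the two theorems above.

\begin{theorem}\label{thmfull}
Let $X$ and $Y$ be derived equivalent smooth complex projective varieties and let $r\geq1$.
Then $F$ restricts to an isomorphism $V^k_r(\omega_X)\cong V^k_r(\omega_Y)$ in the following cases:
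\begin{enumerate}
\item $k=1$ and $\dim X$ is arbitrary;
\item $\dim X\leq3$ and $k$ is arbitrary.
\end{enumerate}
In particular, Conjecture \ref{conjP} holds in dimension at most three.
\end{theorem}

Part (ii) contains all of \cite{Lo} Theorem 1.5, whose proof includes a case analysis of
threefolds by Kodaira and Albanese dimension. Conjecture \ref{conjP} was known for surfaces
(\cite{Po}), for certain threefolds (\cite{Lo}) and for varieties of maximal Albanese dimension
(\cite{CP}). To our knowledge, the general statements for $k=1$ and for threefolds are new.
We do not revisit the remaining applications in \cite{Lo}, such as the one to the Albanese
dimension.

\section{Invariance of twisted Hochschild homology}

In this section the ground field is algebraically closed, of any characteristic. Varieties are
smooth, projective and connected, functors are derived, and equivalences are linear and exact.
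The diagonal of $Y$ is denoted by $j$. For $\sP\in\rd(X\times Y)$ and $\sQ\in\rd(Y\times Z)$ we set
$$\Phi_{\sP}:=p_{2*}(p_1^*(-)\otimes\sP),\qquad
\sQ\circ\sP:=p_{13*}(p_{12}^*\sP\otimes p_{23}^*\sQ).$$
For instance, by the projection formula $(1,\varphi)_*N$ is a kernel of $T_{\varphi,N}$.
We use three textbook facts.
\begin{itemize}
\item[(A)] The convolution $\circ$ is linear and exact in each variable. Up to natural
isomorphisms, it is associative, it has the structure sheaves of the diagonals as units, and
$\Phi_{\sQ\circ\sP}\cong\Phi_{\sQ}\Phi_{\sP}$ (\cite{Hu} Proposition 5.10, \cite{CW}).
\item[(B)] Every equivalence $\rd(X)\to\rd(Y)$ is isomorphic to $\Phi_{\sE}$ for an object $\sE$
which is unique up to isomorphism (Orlov's theorem; \cite{Hu} Theorem 5.14).
\item[(C)] An equivalence $\Phi:\rd(X)\to\rd(Y)$ commutes with the Serre functors and forces
$\dim X=\dim Y$ (\cite{Hu} Lemma 1.30 and Proposition 4.1). Hence
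$\Phi\,T_{1,\omega_X}\Phi^{-1}\cong T_{1,\omega_Y}$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thmHH}]
Let $\sE$ and $\sE'$ be the kernels of $\Phi$ and $\Phi^{-1}$. By (A) and (B) we have
$\sE'\circ\sE\cong i_*\sO_X$ and $\sE\circ\sE'\cong j_*\sO_Y$. Therefore
$$C:\rd(X\times X)\longrightarrow\rd(Y\times Y),\qquad C(\sP):=\sE\circ\sP\circ\sE'$$
is an equivalence, with inverse $\sQ\mapsto\sE'\circ\sQ\circ\sE$, and $C(i_*\sO_X)\cong j_*\sO_Y$.
The object $C\big((1,\varphi)_*(\omega_X^{\otimes m}\otimes L)\big)$ is a kernel of
$$\Phi\,T_{\varphi,L}\,T_{1,\omega_X}^{\,m}\,\Phi^{-1}\;\cong\;T_{\psi,M}\,T_{1,\omega_Y}^{\,m},$$
where the isomorphism comes from \eqref{defF} and (C). The autoequivalence on the right has
kernel $(1,\psi)_*(\omega_Y^{\otimes m}\otimes M)$, so (B) gives
\begin{equation}\label{conj}
C\big((1,\varphi)_*(\omega_X^{\otimes m}\otimes L)\big)\cong(1,\psi)_*(\omega_Y^{\otimes m}\otimes M).
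\end{equation}
Being an equivalence, $C$ is bijective on $\Ext$ groups and preserves composition. It thus
induces both isomorphisms of the statement, and they are compatible.
\end{proof}

\begin{rmk}
The functor $C$ is the integral transform whose kernel is the exterior product of $\sE'$ and
$\sE$ (\emph{cf}. \cite{Hu} Exercise 5.13). The isomorphisms above are therefore the same as
those of \cite{Or}, \cite{Cal} and \cite{Lo}.
\end{rmk}

\section{Cohomological support loci and fixed points}

For the rest of the paper the ground field is $\mathbf C$. We fix an equivalence
$\Phi:\rd(X)\to\rd(Y)$ and put $d=\dim X$. As in \cite{PS}, we consider the homomorphism
$$\beta:\Pic^0(X)\longrightarrow\Aut^0(Y),\qquad \beta(L):={\rm pr}_1F(1,L).$$
Its image $B$ is an abelian variety, and its kernel $P_X$ is the closed subgroup of
Rouquier-stable line bundles. Define $P_Y\subset\Pic^0(Y)$ in the same way by means of
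$\Phi^{-1}$, whose Rouquier isomorphism is $F^{-1}$. Then $F$ restricts to an isomorphism of
algebraic groups
$$f:P_X\longrightarrow P_Y.$$
We first compare the cohomology of $L$ and $f(L)$, and then give criteria for $L$ to lie in $P_X$.

\subsection{Twisted Hochschild homology in low degrees}
The next lemma is standard. The use of Hodge symmetry in (ii) is taken from \cite{Lo} Corollary 3.4.

\begin{lemma}\label{low}
Let $L\in\Pic^0(X)$ and $m\in\rz$.
\begin{enumerate}
\item $H^k(X,\omega_X^{\otimes m}\otimes L)$ is a direct summand of $HH_k(X,1,L,m)$, with
equality for $k=0$.
\item $\dim HH_1(X,1,L,1)=2\,h^1(X,\omega_X\otimes L)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $N=\omega_X^{\otimes m}\otimes L$, and apply $\Hom(-,i_*N)$ to
$0\to\sI\to\sO_{X\times X}\to i_*\sO_X\to0$. The resulting maps
$$\rho_k:\Ext^k(i_*\sO_X,i_*N)\longrightarrow\Ext^k(\sO_{X\times X},i_*N)=H^k(X,N)$$
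have right inverses induced by $i_*$, and $\rho_0$ is injective. This gives (i).

Since $\rho_0$ is onto, the kernel of $\rho_1$ is $\Hom(\sI,i_*N)=\Hom(\Omega^1_X,N)$. For $m=1$
this is $H^0(X,\Omega_X^{d-1}\otimes L)$. As $L$ is unitary flat, conjugation of harmonic forms
and Serre duality give
$$h^0(X,\Omega_X^{d-1}\otimes L)=h^{d-1}(X,L^{-1})=h^1(X,\omega_X\otimes L).\qedhere$$
\end{proof}

By Theorem \ref{thmHH} and Lemma \ref{low}, every $L\in P_X$ satisfies
\begin{equation}\label{ranks}
h^0(\omega_X^{\otimes m}\otimes L)=h^0(\omega_Y^{\otimes m}\otimes f(L)),\qquad
h^1(\omega_X\otimes L)=h^1(\omega_Y\otimes f(L)).
\end{equation}

\subsection{Rouquier-stable line bundles}
Part (i) below repeats the argument of \cite{Lo} Proposition 3.1. The finiteness of stabilizers
proved in (ii) is classical (\emph{cf}. \cite{Br} \S3.1).

\begin{prop}\label{fixed}
Fix $m\in\rz$.
\begin{enumerate}
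\item If $HH_0(X,1,L,m)\neq0$, then $L\in P_X$.
\item If $HH_*(X,1,L,m)\neq0$, then $\beta(L)$ has finite order.
\item Let $Z\subset\Pic^0(X)$ be an irreducible closed set containing the origin.
If $HH_*(X,1,L,m)\neq0$ for all $L\in Z$, then $Z\subset P_X$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $F(1,L)=(\psi,M)$ and $N'=\omega_Y^{\otimes m}\otimes M$. By Theorem \ref{thmHH},
$$HH_k(X,1,L,m)\cong\Ext^k_{Y\times Y}\big(j_*\sO_Y,(1,\psi)_*N'\big).$$

(i) A local homomorphism $j_*\sO_Y\to(1,\psi)_*N'$ sends $1$ to a local section of the line
bundle $N'$ supported on the fixed locus of $\psi$. Therefore
\begin{equation}\label{nohom}
\mathcal Hom\big(j_*\sO_Y,(1,\psi)_*N'\big)=0\quad\mbox{ if }\quad\psi\neq1.
\end{equation}

(ii) All $\Ext$ groups between sheaves with disjoint supports vanish. Hence the graph of $\psi$
meets the diagonal, that is, $\psi$ belongs to the stabilizer $B_y\subset B$ of some point
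$y\in Y$. The neutral component $B_y^0$ is complete and connected, so its homomorphisms to the
affine groups ${\rm GL}(\sO_{Y,y}/\fm_y^n)$ are trivial. By Krull's intersection theorem it acts
trivially on $\sO_{Y,y}$, hence on the function field of $Y$, hence on $Y$. Thus $B_y^0=1$ and
$B_y$ is finite.

(iii) By (ii), the irreducible closed set $\beta(Z)\subset B$ consists of torsion points. It is
therefore countable, and so it is a single point. This point is $\beta(\sO_X)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmV}]
By \eqref{ranks}, the isomorphism $f$ satisfies
$$f\big(V^0_r(\omega_X^{\otimes m})\cap P_X\big)=V^0_r(\omega_Y^{\otimes m})\cap P_Y,\qquad
f\big(V^1_s(\omega_X)\cap P_X\big)=V^1_s(\omega_Y)\cap P_Y.$$
Lemma \ref{low} (i) and Proposition \ref{fixed} (i) give $V^0_r(\omega_X^{\otimes m})\subset P_X$,
and likewise on $Y$. This proves (i) and (ii). By Lemma \ref{low} (i) and Proposition \ref{fixed}
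(iii), every irreducible closed subset of $V^1_s(\omega_X)$ through the origin lies in $P_X$.
Hence $V^1_s(\omega_X)_0=\big(V^1_s(\omega_X)\cap P_X\big)_0$, and likewise on $Y$. Since $f$
preserves the origin, (iii) follows.
\end{proof}

\begin{rmk}
In the last proof, $V^1_s(\omega_X)$ may be replaced by the locus where $HH_k(X,1,L,m+1)$ is
non-zero, using Theorem \ref{thmHH} in place of the second equality in \eqref{ranks}. By the
Hochschild--Kostant--Rosenberg decomposition (\cite{Sw} Corollary 2.6), this locus is
$\bigcup_qV^{k-q}(\Omega_X^{d-q}\otimes\omega_X^{\otimes m})$. One recovers in this way the
statements on bundles of holomorphic forms in \cite{Lo} Theorem 3.2 and Corollary 3.5.
\end{rmk}

\section{The first support locus and Popa's conjecture in dimension three}

\subsection{Components away from the origin}
We now extend Proposition \ref{fixed} (i) from sections to first cohomology classes. The local
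argument resembles the known fact that reflections contribute nothing to the Hochschild
cohomology of a skew group algebra (\emph{cf}. \cite{Fa}). It also uses the classical description
of twisted derivations of a commutative domain, which we reprove.

\begin{prop}\label{h1}
If $L\in\Pic^0(X)$ and $H^1(X,\omega_X^{\otimes m}\otimes L)\neq0$ for some $m\in\rz$, then $L\in P_X$.
\end{prop}
\begin{proof}
Write $F(1,L)=(\psi,M)$, $N=\omega_X^{\otimes m}\otimes L$ and $N'=\omega_Y^{\otimes m}\otimes M$.
By Lemma \ref{low} (i) and Proposition \ref{fixed} (ii), $\psi$ has finite order. Choose a
non-split extension $0\to N\to\sV\to\sO_X\to0$. It remains non-split after applying $i_*$, because
$p_{1*}i_*={\rm id}$. By \eqref{conj}, the equivalence $C$ turns it into a non-split exact
triangle whose outer terms are sheaves, that is, into a non-split exact sequence of sheaves
\begin{equation}\label{ext}
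0\longrightarrow(1,\psi)_*N'\longrightarrow\sK\longrightarrow j_*\sO_Y\longrightarrow0,
\qquad \sK:=C(i_*\sV).
\end{equation}
We assume that $\psi\neq1$ and reach a contradiction by splitting \eqref{ext}.

Put $G=T_{\psi,N'}$ and $\Psi=\Phi_{\sK}$. The maps in \eqref{ext} induce natural transformations
$G\to\Psi\to{\rm id}$. All three sheaves in \eqref{ext} are flat, with finite support, over the first
factor of $Y\times Y$. So for each coherent sheaf $A$ on $Y$ we get an exact sequence of sheaves,
natural in $A$,
$$\xi(A):\qquad 0\longrightarrow GA\longrightarrow\Psi A\longrightarrow A\longrightarrow0.$$

\begin{claim}\label{flip}
The sequences $G\xi(A)$ and $\xi(GA)$ have the same class in $\Ext^1(GA,G^2A)$.
\end{claim}
\begin{proof}
Put $G_X=N\otimes-$ and $\Psi_X=\sV\otimes-$, with their transformations
$G_X\to\Psi_X\to{\rm id}$. The exchange of factors $\tau:N\otimes\sV\to\sV\otimes N$ restricts to
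the identity on $N\otimes N$, because $N$ has rank one. It thus gives a commutative diagram of
functors on $\rd(X)$
$$\begin{array}{ccccc}
G_XG_X&\longrightarrow&G_X\Psi_X&\longrightarrow&G_X\\[2pt]
\|&&\ \ \downarrow{\scriptstyle\tau}&&\|\\[2pt]
G_XG_X&\longrightarrow&\Psi_XG_X&\longrightarrow&G_X.
\end{array}$$
There are isomorphisms $\sE\circ\sP\cong C(\sP)\circ\sE$, natural in $\sP$. Applied to
$i_*N\to i_*\sV\to i_*\sO_X$, they identify $\Phi G_X\to\Phi\Psi_X\to\Phi$ with
$G\Phi\to\Psi\Phi\to\Phi$. On the last term the identification comes from an automorphism of
$\sE$, which is a scalar since ${\rm End}(\sE)\cong{\rm End}(i_*\sO_X)$. After rescaling all three
identifications, we may take it to be the identity. Now apply $\Phi$ to the diagram and use these
identifications to move it to the right. As $\Phi$ is an equivalence, we obtain the same diagram
for $G$ and $\Psi$. Evaluating it on $A$ proves the claim.
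\end{proof}

By \eqref{nohom}, local splittings of \eqref{ext} are unique, so they glue. They exist trivially
off the intersection of the diagonal with the graph of $\psi$. Hence it suffices to split
\eqref{ext} near $(y,y)$ for each fixed point $y$ of $\psi$. By intersecting the finitely many
translates of a small affine neighborhood of $y$, we find a $\psi$-stable neighborhood
$U=\Spec R$ on which $N'$ is trivial. Over $U\times U$ the sequence \eqref{ext} becomes a sequence
of $R\otimes R$-modules
$$0\longrightarrow R_\psi\longrightarrow K\longrightarrow R\longrightarrow0,$$
where $R_\psi$ is a copy of $R$ on which $g\otimes g'$ acts as $g\,\psi^*g'$. For $g\in R$, the
element $Dg:=1\otimes g-g\otimes1$ kills the quotient $R$ and acts on $R_\psi$ as $\psi^*g-g$.
Choose $e\in K$ lifting $1$, and set $\delta(g):=Dg\cdot e\in R_\psi=R$. Since $Dg$ and $Dg'$ commute,
$$(\psi^*g-g)\,\delta(g')=(\psi^*g'-g')\,\delta(g).$$
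As $R$ is a domain and $\psi^*\neq1$, there is an element $\theta$ of its fraction field such that
\begin{equation}\label{theta}
\delta(g)=\theta\,(\psi^*g-g)\quad\mbox{ for all }\quad g\in R.
\end{equation}
If $\theta\in R$, then $e-\theta$ is killed by all the $Dg$. These generate the ideal of the
diagonal, so $1\mapsto e-\theta$ is a splitting. It remains to show that $\theta\in R$.

\begin{claim}\label{vanish}
Each function $\delta(g)$ vanishes at every fixed point $z\in U$ of $\psi$.
\end{claim}
\begin{proof}
Let $A=\sO_z$ be the skyscraper sheaf. The trivialization of $N'$ identifies $G$ with $\psi_*$ on
sheaves supported at $z$, and in particular gives an isomorphism $b:GA\to A$. The sequence $\xi(A)$
is the reduction of $0\to R_\psi\to K\to R\to0$ modulo $\fm_z\otimes1$, with $R$ acting through the
second factor. In this reduction $g\in\fm_z$ sends $e$ to $\delta(g)(z)$. So, via $b$, the class of
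$\xi(A)$ is the tangent vector
$$t\in\Ext^1(A,A)=(\fm_z/\fm_z^2)^*,\qquad t(g)=\delta(g)(z).$$
Identify $GA$ and $G^2A$ with $A$ by means of $b$ and $b\circ G(b)$. By the naturality of $\xi$
with respect to $b$, the class of $\xi(GA)$ is again $t$. On the other hand, $\psi_*$ replaces the
action of $g$ on a module by that of $\psi^*g$, so the class of $G\xi(A)$ is $t\circ\psi^*$.
Claim \ref{flip} gives $t=t\circ\psi^*$.

For $g\in\fm_z$ we therefore have $t(g)=t(\bar g)$, where $\bar g$ is the average of $g$ over the
finite group generated by $\psi$. But $\delta(\bar g)=0$ by \eqref{theta}, so $t(g)=0$. The claim
follows, since $\delta$ kills the constants.
\end{proof}

Let $I\neq0$ be the ideal of $R$ generated by the elements $\psi^*g-g$, i.e. the ideal of the fixed
scheme of $\psi$. It is radical. Indeed, as $\psi$ has finite order, at each fixed point there are
local parameters which are eigenvectors of $\psi^*$, and those with eigenvalue different from $1$
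generate $I$ in the completed local ring. Hence \eqref{theta} and Claim \ref{vanish} give
$\theta I\subset I$. It follows that $\theta$ is integral over the normal domain $R$, so $\theta\in R$.
\end{proof}

\subsection{Proof of Theorem \ref{thmfull}}

\begin{proof}[Proof of {\rm(i)}]
Proposition \ref{h1}, applied to $\Phi$ and to $\Phi^{-1}$, gives $V^1_r(\omega_X)\subset P_X$ and
$V^1_r(\omega_Y)\subset P_Y$. By \eqref{ranks}, $f$ maps the first locus onto the second.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
The cases $k=0,1$ have been settled. The case $k=d$ is clear, because $h^d(\omega_X\otimes L)$ is
$1$ for $L=\sO_X$ and $0$ for every other $L\in\Pic^0(X)$. Only the case $d=3$, $k=2$ remains.

If $L\in V^2_r(\omega_X)$, then $H^1(X,L^{-1})\neq0$ by Serre duality. Proposition \ref{h1} with
$m=0$ shows that $L^{-1}$, and hence $L$, lies in $P_X$. Thus $V^2_r(\omega_X)\subset P_X$, and
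likewise $V^2_r(\omega_Y)\subset P_Y$.

Derived equivalent varieties have the same irregularity $q=h^1(\sO)$ (\cite{PS} Corollary B). Since
$\chi(\omega_X)=h^0(\omega_X)-h^1(\omega_X)+q(X)-1$, this and \eqref{ranks} give
$\chi(\omega_X)=\chi(\omega_Y)$. For $L\in P_X$, the line bundles $\omega_X\otimes L$ and
$\omega_Y\otimes f(L)$ therefore have the same Euler characteristic. They also have the same $h^0$,
$h^1$ and $h^3$, and so the same $h^2$. We conclude that $f\big(V^2_r(\omega_X)\big)=V^2_r(\omega_Y)$.
\end{proof}

\end{document}
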